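\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\VCyc}{{\mathcal{VC}\mathrm{yc}}}
\newcommand{\oX}{\overline{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[Shortlex geodesics and equivariant covers]
      {Shortlex geodesics and equivariant covers for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

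\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Bartels, L\"uck and
Reich on equivariant covers for word-hyperbolic groups, which is the
geometric input to the Farrell--Jones conjecture for these groups.
Flow spaces and dimension theory are replaced by a lemma about words
and a count of shortlex geodesics.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

A cover has \emph{dimension} at most $N$ if no $N+2$ of its members have
a common point. There are two standard, equivalent ways to say that a
finitely generated group has asymptotic dimension at most $N$ in the
sense of Gromov~\cite{Gromov}. One asks, for each $\alpha>0$, for a
cover by uniformly bounded sets such that, respectively,
\begin{itemize}
\item the cover has dimension at most $N$, and each ball of radius
      $\alpha$ lies in one of its members;
\item each ball of radius $\alpha$ meets at most $N+1$ of its members.
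\end{itemize}
For hyperbolic groups, finiteness of the asymptotic dimension has a
two-page proof~\cite{Roe}. The proof of the Farrell--Jones conjecture
for these groups in~\cite{BLR-FJ} needs an equivariant form of the first
condition, and this has been much harder to obtain.

\begin{definition}
\label{def:F-cover}
Given a collection $\calf$ of subgroups of $G$, an \emph{$\calf$-cover}
of a $G$-space is an open cover $\calu$ such that for all $U\in\calu$
and $g\in G$
\begin{enumerate}
\item $gU$ belongs to $\calu$;
\item $gU$ is equal to $U$ or disjoint from $U$;
\item the stabilizer $G_U=\{h\in G\mid hU=U\}$ belongs to $\calf$.
\end{enumerate}
\end{definition}

Consider a word-hyperbolic group $G$ with the word metric $d_G$ of a
finite generating set $S$. We may assume $S=S^{-1}$ and $1\notin S$.
We write $\VCyc$ for the collection of virtually cyclic subgroups; cyclic
groups may be finite. A \emph{hyperbolic complex} is a connected,
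uniformly locally finite simplicial complex $X$ which is Gromov
hyperbolic in its word metric. Up to bounded error this is the path
metric of the $1$-skeleton. The Gromov compactification of $X$ is
denoted by $\oX=X\cup\partial X$. Our purpose is to give a simple proof
of the main result of~\cite{BLR-covers}.

\begin{theorem}[Bartels--L\"uck--Reich]
\label{thm:main}
Suppose that the word-hyperbolic group $G$ acts simplicially, properly
and cocompactly on a hyperbolic complex $X$, and let $G$ act diagonally
on $G\times\oX$. There is a number $N=N(G,\oX)$ such that for each
$\alpha>0$ the space $G\times\oX$ has a $\VCyc$-cover $\calu$ with the
following properties:
\begin{enumerate}
\item \label{thm:main:dim}
      $\dim\calu\le N$;
\item \label{thm:main:wide}
      For each $(g_0,c)\in G\times\oX$, some member of $\calu$ contains
      $\{g\in G\mid d_G(g,g_0)<\alpha\}\times\{c\}$;
\item \label{thm:main:cofinite}
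      $\calu$ consists of finitely many $G$-orbits.
\end{enumerate}
\end{theorem}

The original proof constructs long thin covers of Mineyev's flow space
and pulls them back along the flow. Kasprowski and
R\"uping~\cite{Kasprowski-Rueping} shortened the construction of such
covers, using an idea of Bartels and Sauer. The simplest previous proof
known to us is due to Bartels~\cite{Bartels-coarse}, who also treats
relatively hyperbolic groups. He replaces Mineyev's space by a coarse
flow space. A packing argument covers this space away from a subspace of
smaller dimension, an induction on the dimension completes the cover, and
the result is pulled back. That argument needs to know that $\partial G$
is finite dimensional and that the relevant isotropy groups are virtually
cyclic. Sawicki~\cite{Sawicki} showed how to extend covers from
$G\times\partial X$ to $G\times\oX$. He also pointed out that no
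elementary construction was known, even for free groups.

The proof below uses no flow space and no dimension theory, and it needs
no facts about subgroups or conjugacy classes of hyperbolic groups. From
hyperbolic geometry it takes only thin triangles and the basic properties
of $\oX$ recalled in Section~\ref{subsec:small}. We establish an
equivariant form of the \emph{second} condition above,
see~\eqref{eq:few-labels}, from two independent statements,
Propositions~\ref{prop:labels} and~\ref{prop:segments}. A standard
argument then converts it to the first. We obtain
\[
N=2b^2-1,
\]
where $b$ is the cardinality of a ball in $G$ whose radius is specified
in Section~\ref{subsec:counting}. We do not claim that this improves the
known bounds, and we do not reprove the results on general flow spaces
in~\cite{BLR-covers,Kasprowski-Rueping}.


\subsection{Labels for paths}
\label{subsec:intro-labels}

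The first ingredient is valid for every group.

\begin{convention}
\label{conv:paths}
Let $A$ be a non-empty finite subset of a group $G$, and let
$\IN=\{0,1,2,\dots\}$.
\begin{itemize}
\item A \emph{path} is a map $p\colon\IN\to G$ with
      $p(t)^{-1}p(t+1)\in A$ for all $t$. The set of paths is $\calp$.
\item The group $G$ acts on $\calp$ by $(gp)(t)=g\,p(t)$. This action
      commutes with the \emph{shifts} $(\sigma^sp)(t)=p(s+t)$,
      $s\in\IN$.
\item Intervals of times are understood as subsets of $\IN$.
\end{itemize}
\end{convention}

\begin{proposition}
\label{prop:labels}
For every integer $r\ge1$ there are a $G$-set $I$ with cyclic isotropy
groups, a $G$-map $\lambda\colon\calp\to I$ and a number $L\in\IN$ such
that for all $p\in\calp$
\begin{enumerate}
\item \label{prop:labels:local}
      $\lambda(p)$ depends only on $p|_{[0,L]}$;
\item \label{prop:labels:two}
      the set $\{\lambda(\sigma^sp)\mid s\in[0,r]\}$ has at most two
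      elements.
\end{enumerate}
\end{proposition}

We call $\lambda(p)$ the \emph{label} of $p$. The proposition is a
relative of Krieger's marker lemma~\cite{Krieger} and of the fact that
the shift has Borel asymptotic dimension at most
one~\cite[Lemma~8.3]{CJMST}. We mark the times at which the word read
along $p$ is locally minimal. Selection by minima is a familiar device in
parallel and string algorithms,
compare~\cite{Cole-Vishkin,Kempa-Kociumaka}. Periodic words are an
exceptional case in marker arguments, as short closed orbits are for
flows. Here the exception disappears, because a marker is labelled by a
coset of the group generated by the periods of its word.

Proposition~\ref{prop:labels} is proved in Section~\ref{sec:markers}.


\subsection{Shortlex geodesics}
\label{subsec:intro-shortlex}

Now let $G$ and $X$ be as in Theorem~\ref{thm:main}, and take
$A=S\cup\{1\}$. The second ingredient says that suitably chosen geodesics
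which start in a large ball and head for nearly the same point of $\oX$
run along a bounded number of segments.

\begin{proposition}
\label{prop:segments}
There is $b\in\IN$ such that for all $R,\ell\in\IN$ there are a finite
open cover $\calw$ of $\oX$ and paths $p_W$, $W\in\calw$, with the
following property. For $c\in\oX$ put
\[
E(c):=\{(g,W)\in G\times\calw\mid d_G(1,g)\le R,\ c\in gW\}.
\]
Then for each $c$ one can choose integers $s(g,W)\in[0,2R]$ such that
there are at most $b^2$ different maps among the restrictions
\[
\bigl(\sigma^{s(g,W)}g\,p_W\bigr)\big|_{[0,\ell]},
\qquad (g,W)\in E(c).
\]
\end{proposition}

The $p_W$ will be lexicographically least geodesics, and the count rests
on the fact that a segment of such a geodesic is determined by its two
ends. This idea is due to Naryshkin and
Vaccaro~\cite[Lemma~4.3]{Naryshkin-Vaccaro}, whose work is the closest to
ours in method. They use it with~\cite[Lemma~8.3]{CJMST} to bound the
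Borel asymptotic dimension of the action on $\partial G$, again by a
number of the form $2b^2-1$. Their choice of a ray for each boundary
point is Borel, and it yields Borel equivalence relations rather than
open $\VCyc$-covers. To get open sets we choose one finite geodesic for
each member of a fine cover $\calw$. No bound on the dimension of $\calw$
is needed.

Proposition~\ref{prop:segments} is proved in Section~\ref{sec:shortlex},
which is independent of Section~\ref{sec:markers}.


\subsection{From labels to the cover}
\label{subsec:cover}

We deduce the theorem from the two propositions. As
in~\cite{BLR-covers}, we first move forward along geodesics and then pull
back a structure that varies slowly along them. What
follows~\eqref{eq:few-labels} is the usual passage to the open stars of a
barycentric subdivision, written in coordinates; compare
\cite[Section~2]{Sawicki} and \cite[Section~4]{GWY}.

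\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b$ from Proposition~\ref{prop:segments} and put $M:=2b^2$ and
$N:=M-1$. Word metrics are bi-Lipschitz equivalent, so an $N$ that works
for $S$ works for every finite generating set. Given $\alpha>0$, choose
an integer $R\ge2\alpha M$. Apply Proposition~\ref{prop:labels} with
$r=2R$ to get $I$, $\lambda$ and $L$. Then apply
Proposition~\ref{prop:segments} with $R$ and $\ell=2R+L$ to get $\calw$
and the paths $p_W$. Put
\[
i_W:=\lambda(\sigma^{2R}p_W)\in I.
\]

\emph{Step 1: Few labels.} We claim that for all $(g,c)\in G\times\oX$
\begin{equation}
\label{eq:few-labels}
\bigl|\{h\,i_W\mid h\in G,\ W\in\calw,\ d_G(g,h)\le R,\ c\in hW\}\bigr|
\le M.
\end{equation}
After translating by $g^{-1}$ we may assume $g=1$. By
Proposition~\ref{prop:segments} there is a set $Q$ of at most $b^2$ paths
such that for each $(h,W)\in E(c)$ some shift $\sigma^sh\,p_W$ with
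$s\in[0,2R]$ agrees on $[0,2R+L]$ with some $q\in Q$. Then
$\sigma^{2R}h\,p_W$ and $\sigma^{2R-s}q$ agree on $[0,L]$, so
$h\,i_W=\lambda(\sigma^{2R-s}q)$. By
Proposition~\ref{prop:labels}~\ref{prop:labels:two} each $q$ accounts for
at most two labels. This proves~\eqref{eq:few-labels}.

\emph{Step 2: Lipschitz functions.} Take a partition of unity
$(\rho_W)_{W\in\calw}$ subordinate to $\calw$ and put
$\varphi_W:=R\,\rho_W/\max_{V}\rho_V$. The function $\varphi_W$ is
continuous and vanishes outside $W$, and $\max_W\varphi_W=R$ everywhere.
For $i\in I$ define $\psi_i\colon G\times\oX\to[0,R]$ by
\[
\psi_i(g,c):=\max\Bigl(\{0\}\cup
 \bigl\{\varphi_W(h^{-1}c)-d_G(g,h)\bigm|
        h\in G,\ W\in\calw,\ h\,i_W=i\bigr\}\Bigr).
\]
A pair $(h,W)$ contributes a positive term only if $d_G(g,h)<R$ and
$c\in hW$. The functions $\psi_i$ therefore have the following
properties.
\begin{itemize}
\item[(a)] Each $\psi_i$ is continuous, and for fixed $g$ all but
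      finitely many $\psi_i$ vanish identically on $\{g\}\times\oX$.
\item[(b)] We have $\psi_{hi}(hg,hc)=\psi_i(g,c)$ and
      $|\psi_i(g,c)-\psi_i(g',c)|\le d_G(g,g')$.
\item[(c)] At each point at most $M$ of the $\psi_i$ are positive,
      by~\eqref{eq:few-labels}. The largest of them equals $R$, as one
      sees by taking $h=g$.
\end{itemize}

\emph{Step 3: The cover.} For a non-empty finite subset $J\subseteq I$
put
\[
\gamma_J:=\min_{i\in J}\psi_i-\max_{i\notin J}\psi_i,
\qquad
U_J:=\{(g,c)\mid\gamma_J(g,c)>0\},
\]
where an empty maximum is $0$. Let $\calu$ consist of the non-empty
$U_J$. These sets are open by~(a), and $hU_J=U_{hJ}$ by~(b).

If $U_J$ meets $U_{J'}$, then one of $J$, $J'$ contains the other.
Otherwise there are $i\in J-J'$ and $j\in J'-J$, and
$\psi_i>\psi_j>\psi_i$ at a common point. Moreover, $\psi_i>0$ on $U_J$
for $i\in J$, so $U_J\ne\emptyset$ implies $|J|\le M$. Hence each point
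lies in at most $M$ members of $\calu$, which is~\ref{thm:main:dim}.

If $hU_J$ meets $U_J$, then $hJ=J$, since these sets are nested and of
equal size. In particular $hU_J=U_J$. It follows that the stabilizer of a
non-empty $U_J$ permutes the finite set $J$. It thus has a subgroup of
finite index that fixes an element of $I$, and this subgroup is cyclic.
So the three conditions of Definition~\ref{def:F-cover} hold for
$\calf=\VCyc$.

Every member of $\calu$ has a translate that meets $\{1\}\times\oX$.
By~(a) only finitely many $U_J$ meet this set. This
gives~\ref{thm:main:cofinite}.

Finally consider a point $(g_0,c)$. List the functions that are positive
there so that $R=\psi_{i_1}(g_0,c)\ge\dots\ge\psi_{i_n}(g_0,c)>0$, and
put $J_k=\{i_1,\dots,i_k\}$. Then
$\sum_{k=1}^n\gamma_{J_k}(g_0,c)=R$ and $n\le M$, so some $J=J_k$
satisfies $\gamma_J(g_0,c)\ge R/M\ge2\alpha$. By~(b),
\[
\gamma_J(g,c)\ge\gamma_J(g_0,c)-2d_G(g,g_0)>0
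\qquad\text{if } d_G(g,g_0)<\alpha.
\]
Thus $\calu$ covers $G\times\oX$ and satisfies~\ref{thm:main:wide}.
\end{proof}


\section{Markers}
\label{sec:markers}

In this section $G$ and $A$ are as in Convention~\ref{conv:paths}, and an
integer $r\ge1$ is fixed. Words are formal strings in the alphabet $A$.
The product in $G$ of the letters of a word $u$ is denoted by
$\overline{u}$.


\subsection{Periods of a word}

\begin{definition}
\label{def:period}
Let $w$ be a word of length $2r$. A \emph{period} of $w$ is a word $u$ of
length at most $r$, possibly empty, such that $w$ is a prefix of $uw$.
Let $H_w\subseteq G$ be the subgroup generated by the elements
$\overline{u}$, where $u$ runs through the periods of $w$.
\end{definition}

The next lemma is a version of the easy case of the periodicity theorem
of Fine and Wilf~\cite{Fine-Wilf}.

\begin{lemma}
\label{lem:cyclic}
The group $H_w$ is cyclic.
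\end{lemma}

\begin{proof}
Let $u$ and $v$ be periods of $w$. Both $v$ and $w$ are prefixes of $vw$,
so $v$ is a prefix of $w$. Hence $uv$ is a prefix of $uw$. As its length
is at most $2r$, it is a prefix of $w$. The same holds for $vu$, and
therefore $uv=vu$. So the periods generate an abelian subgroup of the
free group on the set $A$. Such a subgroup is cyclic, and $H_w$ is its
image in $G$.
\end{proof}


\subsection{Constructing labels}

Choose a total order on the set $A^{2r}$ of words of length $2r$, and let
$m$ be the number of these words. For a path $p$ and $t\in\IN$ put
\[
a_t:=p(t)^{-1}p(t+1),\qquad w_t:=a_ta_{t+1}\cdots a_{t+2r-1}\in A^{2r}.
\]

\begin{definition}
\label{def:marker}
A \emph{marker} of $p$ is a time $t\ge r$ such that $w_t\le w_{t'}$ for
all $t'\in[t-r,t+r]$.
\end{definition}

\begin{lemma}
\label{lem:markers}
Let $p$ be a path.
\begin{enumerate}
\item \label{lem:markers:exist}
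      There is a marker of $p$ in $[r,(2m-1)r]$;
\item \label{lem:markers:close}
      If $t\le t'\le t+r$ are markers of $p$, then $w_t$ and $w_{t'}$
      are the same word $w$, and $p(t)H_w=p(t')H_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:markers:exist}
Start at time $mr$. As long as the current time is not a marker, move by
at most $r$ to a time with a strictly smaller word. There are only $m$
words, so at most $m-1$ moves occur. Hence we stay in $[r,(2m-1)r]$ and
stop at a marker.

\ref{lem:markers:close}
We have $w_t\le w_{t'}\le w_t$, so the two words agree. Put
$u=a_t\cdots a_{t'-1}$. The word $a_t\cdots a_{t'+2r-1}$ equals $uw$ and
begins with $w$. Thus $u$ is a period of $w$, and
$p(t')=p(t)\overline{u}\in p(t)H_w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
The $G$-set
\[
I:=\coprod_{w\in A^{2r}}G/H_w
\]
has cyclic isotropy groups by Lemma~\ref{lem:cyclic}. To a marker $t$ of
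$p$ attach the element $p(t)H_{w_t}$ of the summand indexed by $w_t$.
Define $\lambda(p)$ to be the element attached to the first marker of
$p$. The paths $p$ and $gp$ have the same words $w_t$, so $\lambda$ is a
$G$-map.

The restriction $p|_{[0,t+3r]}$ determines whether $t$ is a marker and
which element is attached to it. By
Lemma~\ref{lem:markers}~\ref{lem:markers:exist},
assertion~\ref{prop:labels:local} holds with $L=(2m+2)r$.

The markers of $\sigma^sp$ are the numbers $t-s$, where $t\ge r+s$ is a
marker of $p$. Hence $\lambda(\sigma^sp)$ is the element attached to the
first marker $t\ge r+s$ of $p$. For $s\in[0,r]$, either this $t$ lies in
$[r,2r]$, or it is the first marker of $p$ after $2r$. By
Lemma~\ref{lem:markers}~\ref{lem:markers:close} all markers in $[r,2r]$
have the same element attached. Assertion~\ref{prop:labels:two} follows.
\end{proof}


\section{Estimates for shortlex geodesics}
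\label{sec:shortlex}

In this section $G$ and $X$ are as in Theorem~\ref{thm:main}, and
$A=S\cup\{1\}$. We abbreviate $d=d_G$.


\subsection{Basics about shortlex geodesics}

Choose a total order on $S$. For $g,h\in G$ let $s_1\cdots s_n$ be the
lexicographically first among the shortest words in $S$ that represent
$g^{-1}h$. Define a path $p_{g,h}$ by
\[
p_{g,h}(t):=gs_1\cdots s_t\quad\text{for }t\le n,
\qquad
p_{g,h}(t):=h\quad\text{for }t\ge n.
\]
Then $k\,p_{g,h}=p_{kg,kh}$ for $k\in G$. Every subword of
$s_1\cdots s_n$ is again the first shortest word for the element it
represents, since otherwise we could substitute a better one. Therefore
\begin{equation}
\label{eq:ends}
q|_{[0,\ell]}=p_{q(0),q(\ell)}|_{[0,\ell]}
\qquad\text{for } q=\sigma^sp_{g,h}\text{ and all } s,\ell\in\IN.
\end{equation}
This includes the case $s+\ell>n$, in which both sides stay at $h$ once
they reach it.

Write $\langle y|z\rangle_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$ for
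the Gromov product. Hyperbolicity of $G$ provides a number $\delta\ge0$
such that triangles in the Cayley graph are \emph{$\delta$-thin}: if two
geodesics lead from $x$ to $y$ and from $x$ to $z$, then their points at
distance $\tau$ from $x$ are at most $\delta$ apart, for every real
$\tau$ with $0\le\tau\le\langle y|z\rangle_x$. See
\cite[III.H.1.16, III.H.1.17]{Bridson-Haefliger}.

\begin{lemma}
\label{lem:fellow}
Let $g,h,h'\in G$ and $t,R\in\IN$.
\begin{enumerate}
\item \label{lem:fellow:start}
      The distance from $p_{1,h}(t)$ to $p_{1,h'}(t)$ is at most
      $\delta$ if $t\le\langle h|h'\rangle_1$, and at most
      $\delta+d(h,h')$ in any case;
\item \label{lem:fellow:end}
      If $d(1,g)\le R$, then $s:=R+d(g,h)-d(1,h)$ lies in $[0,2R]$ and
      \[
      d\bigl(p_{g,h}(s+t),\,p_{1,h}(R+t)\bigr)\le\delta.
      \]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:fellow:start}
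Up to time $\tau=\langle h|h'\rangle_1$ the two geodesics are at most
$\delta$ apart. Their remaining lengths $d(1,h)-\tau$ and $d(1,h')-\tau$
add up to $d(h,h')$.

\ref{lem:fellow:end}
The bounds on $s$ come from the triangle inequality. The two points lie
on geodesics from $h$ to $g$ and from $h$ to $1$, both at distance
$\max\{0,\,d(1,h)-R-t\}$ from $h$. This number is at most
$\langle g|1\rangle_h$, because $\langle g|1\rangle_h\ge0$ and
$\langle g|1\rangle_h\ge d(1,h)-d(1,g)$. Now apply thinness at $h$.
\end{proof}


\subsection{Small open subsets of $\oX$}
\label{subsec:small}

By cocompactness there is a finite union $K\subseteq X$ of open vertex
stars with $GK=X$. The complex is locally finite and vertex stabilizers
are finite, so the set $\{g\in G\mid gK\cap K\ne\emptyset\}$ is finite.
Let $C$ be its diameter. We use two standard facts about the
compactification.
\begin{itemize}
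\item[(F1)] The $G$-space $\oX$ is compact and metrizable, and $X$ is an
      open dense subspace \cite[III.H.3]{Bridson-Haefliger}.
\item[(F2)] If sequences $y_k\in h_kK$ and $y_k'\in h_k'K$, with
      $h_k,h_k'\in G$, converge to the same point of $\partial X$, then
      $\langle h_k|h_k'\rangle_1\to\infty$.
\end{itemize}
Fact (F2) expresses the quasi-isometry invariance of the boundary.
Indeed, fix a vertex $x_0$. The Gromov products of $y_k$ and $y_k'$ at
$x_0$ tend to infinity \cite[III.H.3]{Bridson-Haefliger}. Since $K$ is
bounded, so do those of $h_kx_0$ and $h_k'x_0$. The map $g\mapsto gx_0$
is a quasi-isometry from $G$ to the $1$-skeleton of $X$ by the
\v{S}varc--Milnor lemma \cite[I.8.19]{Bridson-Haefliger}. Finally, a
quasi-isometry between geodesic hyperbolic spaces preserves Gromov
products up to multiplicative and additive constants
\cite[Chapitre~5]{Ghys-Harpe}.

For $W\subseteq\oX$ put
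$\widehat{W}:=\{h\in G\mid hK\cap W\ne\emptyset\}$. By (F1) this set is
non-empty whenever $W$ is open and non-empty.

\begin{lemma}
\label{lem:small}
For every $n\in\IN$ there is a finite cover $\calw$ of $\oX$ by non-empty
open sets such that
\[
d\bigl(p_{1,h}(t),p_{1,h'}(t)\bigr)\le\delta+C
\qquad\text{for all }W\in\calw,\ h,h'\in\widehat{W},\ t\in[0,n].
\]
\end{lemma}

\begin{proof}
By compactness it suffices to find a suitable open neighborhood $W$ of
each $c\in\oX$. For $c\in X$ take a translate $W$ of $K$ that contains
$c$. Then $d(h,h')\le C$ for all $h,h'\in\widehat{W}$. For
$c\in\partial X$, some open neighborhood $W$ satisfies
$\langle h|h'\rangle_1\ge n$ for all $h,h'\in\widehat{W}$. Otherwise a
sequence of neighborhoods shrinking to $c$ would yield a contradiction to
(F2). In both cases Lemma~\ref{lem:fellow}~\ref{lem:fellow:start} gives
the estimate.
\end{proof}


\subsection{Counting segments}
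\label{subsec:counting}

\begin{proof}[Proof of Proposition~\ref{prop:segments}]
Put
\[
b:=\bigl|\{g\in G\mid d(1,g)\le2\delta+C\}\bigr|.
\]
Given $R$ and $\ell$, take $\calw$ from Lemma~\ref{lem:small} with
$n=2R+\ell$. For each $W\in\calw$ choose $h_W\in\widehat{W}$ and put
$p_W:=p_{1,h_W}$.

Let $c\in\oX$. The set $E(c)$ is finite, so the intersection of the sets
$gW$ with $(g,W)\in E(c)$ is an open neighborhood of $c$. By (F1) it
meets $hK$ for some $h\in G$. We compare all the paths $g\,p_W$ with the
single path $p_{1,h}$.

Consider $(g,W)\in E(c)$. Both $h_W$ and $g^{-1}h$ lie in $\widehat{W}$.
Translating the estimate of Lemma~\ref{lem:small} by $g$ gives
\[
d\bigl(g\,p_W(t),\,p_{g,h}(t)\bigr)\le\delta+C
\qquad\text{for }t\in[0,2R+\ell].
\]
Put $s(g,W):=R+d(g,h)-d(1,h)$ and $q:=\sigma^{s(g,W)}g\,p_W$. By
Lemma~\ref{lem:fellow}~\ref{lem:fellow:end} we have $s(g,W)\in[0,2R]$ and
\[
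d\bigl(q(t),\,p_{1,h}(R+t)\bigr)\le2\delta+C
\qquad\text{for }t\in[0,\ell].
\]
So, as $(g,W)$ ranges over $E(c)$, each of $q(0)$ and $q(\ell)$ takes at
most $b$ values. Since $q$ is a shift of $p_{g,gh_W}$, these two points
determine $q|_{[0,\ell]}$ by~\eqref{eq:ends}. Hence at most $b^2$
different restrictions occur.
\end{proof}


\end{document}
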